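\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\FF{\mathbb{F}}
\def\co{\mathcal{O}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}

\begin{document}

\title[Prescribed transition probabilities on groups]
{Prescribed asymptotics of the transition probabilities of the simple random walk on finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be the moment sequence of a finite measure on $[0,1]$ which decays no faster than $\exp(-n^\beta)$, where $\beta>0$ is an absolute constant. We construct a Cayley graph whose simple random walk has return probabilities $p^{(n)}(o,o)\sim\rho^n n^{-5/2}a_n$. If $(a_n)$ is computable, the group can be chosen finitely presented. In this range, and up to the factor $n^{-5/2}$, the spectral theorem is therefore the only restriction on local limit theorems for finitely generated groups.

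In particular, the return probabilities of every graph of polynomial growth reappear on a Cayley graph, and the periodic oscillations found by Grabner and Woess and by Kr\"on and Teufl on self-similar graphs occur on finitely presented groups. We also show that every positive periodic function which is holomorphic on a strip of more than a certain width is the oscillating factor of a Cayley graph, and that this width is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A local limit theorem describes the transition probabilities $p^{(n)}(x,y)$ of a random walk up to a factor $1+o(1)$. On graphs of fractal type such a theorem involves more than a power of $n$. Grabner and Woess \cite{GW} proved for the Sierpi\'nski graph, and Kr\"on and Teufl \cite{KT} for all non-bipartite symmetrically self-similar graphs with bounded geometry and an origin vertex $o$, that
\begin{equation}\label{eq:KT}
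p^{(n)}(o,o)=n^{-d_s/2}\Bigl(\sigma\Bigl(\frac{\log n}{\log\tau}\Bigr)+o(1)\Bigr).
\end{equation}
Here $d_s$ is the spectral dimension, $\tau$ is the time scaling factor and $\sigma$ has period $1$. The function $\sigma$ is not constant if the Julia set associated with the graph is a Cantor set. These graphs are far from vertex-transitive, and one would like to know which of their features can survive on a homogeneous graph.

The known local limit theorems for Cayley graphs look much more rigid. Write $\rho$ for the spectral radius. Apart from parity, the return probabilities are asymptotic to $C\rho^nn^{-\alpha}$, with $2\alpha$ an integer, for groups of polynomial growth (Alexopoulos \cite{Al}), for hyperbolic groups (Gou\"ezel \cite{Go}) and for Cartwright's examples $\Z^d*\Z^d$ \cite{Ca}. Dussaule, Peign\'e and Tapie \cite{DPT} found the factors $n^{-5/3}$ and $n^{-3/2}(\log n)^{-1/2}$ for critically weighted walks on free products, and Revelle \cite{Re} treated the lamplighter group. Brieussel and Zheng \cite{BZ} prescribe $-\log p^{(2n)}(o,o)$ up to constant factors in the range between $n^{1/3}$ and $n$. For measures of infinite support on abelian or locally finite groups a wide range of decay is known, see \cite{BB,BBP}. We know of no published example of an oscillation like \eqref{eq:KT} for a finitely supported symmetric walk on a group.

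There are two classical restrictions. By the spectral theorem, $\rho^{-2n}p^{(2n)}(o,o)$ is the moment sequence of a measure on $[0,1]$. On a non-amenable group this sequence is summable, see \cite[Theorem~7.8]{Wo}. We prove that after multiplication by one fixed power of $n$ the first restriction is the only one. For every moment sequence $(a_n)$ which decays no faster than $\exp(-n^\beta)$ there is a Cayley graph with
\[ p^{(n)}(o,o)\sim\rho^n\,n^{-5/2}\,a_n , \]
and the group is finitely presented if $(a_n)$ is computable (Theorems~\ref{thm:fg} and~\ref{thm:fp}). No regularity of $(a_n)$ is assumed. Summability shows that some correcting factor is needed. We do not know whether the exponent $5/2$ is optimal, and our constant $\beta$ is very small.

In Section~\ref{sec:groups} we introduce a small cancellation presentation with exponentially many relators $r_i$, and its central extensions $r_i=c^{k_i}$. The integers $k_i$ are free parameters. In Section~\ref{sec:green} we add many free factors and compute the Green function, twisted by a character of $\langle c\rangle$. This uses the functional equation for free products, see \cite[Section~9]{Wo}. The outcome is that the central coordinate behaves like a random walk on $\Z$ which jumps by $\pm k_i$ at a rate $w_i$, where the rates do not depend on the $k_i$.

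In Section~\ref{sec:asymptotic} the $k_i$ are chosen. P\'olya's criterion for characteristic functions, which was applied to return probabilities on abelian groups in \cite{BB}, yields jump rates on $\Z$ with return probabilities proportional to $a_n/n$. We imitate these rates by random sampling.

Section~\ref{sec:fp} deals with finite presentations. It combines Higman's rope trick \cite[Section~IV.7]{LS} with the embedding theorem of Birget, Ol'shanskii, Rips and Sapir \cite{BORS}. Central extensions of small cancellation groups and Higman embeddings were combined for a different purpose by Osin and Ould Houcine \cite{OO}, and finitely presented groups with transcendental spectral radius were constructed by Bodart and Osin \cite{BO}. The difficulty in our setting is that the embedding depends on the $k_i$ and changes the rates $w_i$ from which the $k_i$ were computed. This circle is closed with Kleene's recursion theorem.

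In Section~\ref{sec:oscillation} we transfer \eqref{eq:KT} to groups and describe which periodic functions can occur. Section~\ref{sec:examples} contains further examples.

\section{Groups with labelled loops}\label{sec:groups}

Words over an alphabet may contain inverse letters and need not be reduced. The length of a word $\gamma$ is $|\gamma|$. A \emph{loop} of a group is a word which represents the identity.

Let $A=\{x_1,\dots,x_{50}\}$. For every positive word $u$ in $x_{49},x_{50}$ of length $m\ge0$ consider the relator
\[ x_1u\,x_2u\cdots x_{48}u . \]
There are $2^m$ relators of length $48(m+1)$. We enumerate them by increasing length as $r_1,r_2,\dots$ and put $\ell_i=|r_i|$. A cyclic subword containing two of the letters $x_1,\dots,x_{48}$ determines $u$ and its own position. Hence pieces of the above relator have length at most $2m+1$, and the condition $C'(1/24)$ holds. No relator is a proper power. Let $R$ be the normal closure of the relators in the free group $\FF(A)$, and let $B_*=\FF(A)/R$. We use two standard facts about such presentations.
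\begin{itemize}
\item The presentation is aspherical, so $R/[\FF(A),R]$ is free abelian with basis $(r_i)$, see \cite[\S13 and \S31]{Ol}. We write $h_i(\gamma)$ for the coordinates of a loop $\gamma$. They are additive and invariant under conjugation.
\item (Greendlinger's lemma, \cite[Theorem~V.4.4]{LS}.) A non-empty cyclically reduced loop is either a cyclic permutation of some $r_j^{\pm1}$, or it has two disjoint cyclic subwords, each of which forms more than $7/8$ of a cyclic permutation of some $r_j^{\pm1}$.
\end{itemize}
We say that a word $\gamma$ is \emph{close to $r_i$} if $|\gamma|\ge\ell_i$ and $\gamma$ has a subsequence of at least $2\ell_i-|\gamma|$ letters in common with a cyclic permutation of $r_i^{\pm1}$.

\begin{lem}\label{lem:dehn}
Let $\gamma$ be a loop of $B_*$. Then $\sum_i|h_i(\gamma)|\ell_i\le\frac43|\gamma|$. If $h_i(\gamma)\ne0$ and $|\gamma|<\frac32\ell_i$, then $\gamma$ is close to $r_i$.
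\end{lem}

\begin{proof}
Regard $\gamma$ as a cyclic word. A \emph{$j$-move} replaces more than $7/8$ of a cyclic permutation of $r_j^{\pm1}$ by the inverse of the rest. It shortens the word by more than $3\ell_j/4$, inserts fewer than $\ell_j/8$ letters, changes $h_j$ by $\pm1$ and preserves the other coordinates. Moves and free cancellations reduce $\gamma$ to the empty word, which gives the first claim.

For the second claim use only cancellations and $j$-moves with $j\ne i$. Then $h_i$ stays non-zero, and the word is too short to contain two disjoint subwords of length $7\ell_i/8$. By Greendlinger's lemma the process can stop only at a cyclic permutation of $r_i^{\pm1}$. The number of letters inserted on the way is at most the total decrease $|\gamma|-\ell_i$ in length. The other letters of the final word come from $\gamma$ and have kept their cyclic order.
\end{proof}

Only these properties will be used, and in Section~\ref{sec:fp} we need them for other groups.

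\begin{defn}
A \emph{base} is a group $B$ with a finite generating alphabet $\Sigma\supset A$, together with a finite list $I(\gamma)=((i_1,\epsilon_1),\dots,(i_J,\epsilon_J))$ of elements of $\N\times\{\pm1\}$ for each loop $\gamma$, such that the following holds.
\begin{enumerate}[(B1)]
\item There is no reduced loop of length $1$ or $2$. Each $r_i$ is a loop, and its list has the single entry $(i,1)$.
\item $J\le|\gamma|^2$, and the sum of the $\ell_{i_j}$ over any one or two entries of $I(\gamma)$ is at most $\frac43|\gamma|$.
\item If $i$ occurs in $I(\gamma)$ and $|\gamma|<\frac32\ell_i$, then $\gamma$ is close to $r_i$.
\end{enumerate}
Let $k=(k_i)$ be a sequence of integers with $k_1=1$. A \emph{$k$-extension} of $B$ is a group $L$ generated by $\Sigma$ in which $c=r_1$ is central of infinite order, $L/\langle c\rangle=B$, and every loop $\gamma$ of $B$ equals $c^{k(\gamma)}$, where $k(\gamma)=\sum_j\epsilon_jk_{i_j}$.
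\end{defn}

By Lemma~\ref{lem:dehn}, $B_*$ is a base if $I(\gamma)$ consists of $|h_i(\gamma)|$ copies of $(i,\operatorname{sign}h_i(\gamma))$ for each $i$. For every $k$ it has the $k$-extension
\begin{equation}\label{eq:Lk}
L_k=\FF(A)\big/\Bigl\{\gamma\in R\Bigm|\sum_ik_ih_i(\gamma)=0\Bigr\}
=\bigl\langle A\bigm| r_1\text{ is central},\ r_i=r_1^{k_i}\text{ for all }i\bigr\rangle .
\end{equation}

Until the end of Section~\ref{sec:asymptotic} let $B$ be a base and $D=2|\Sigma|$. In this section and the next, constants $C$ and implied constants depend only on $D$. We put
\[ \omega_i(\zeta)=\sum_{\gamma:\ i\text{ occurs in }I(\gamma)}\zeta^{|\gamma|}. \]

\begin{lem}\label{lem:weights}
If $\zeta>0$ is small enough in terms of $D$, then $\zeta^{\ell_i}\le\omega_i(\zeta)\le C\,2^{\ell_i/96}\zeta^{\ell_i}$ for all $i$.
\end{lem}

\begin{proof}
The lower bound comes from $\gamma=r_i$. Write $\ell=\ell_i$. Words of length at least $3\ell/2$ contribute at most $2(D\zeta)^{3\ell/2}\le2\zeta^\ell$. By (B3), a remaining loop has length $\ell+m$ with $0\le m<\ell/2$, and it arises from a cyclic permutation of $r_i^{\pm1}$ by deleting $m$ letters and inserting $2m$ letters. These loops contribute at most
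\[ 2\ell\,\zeta^\ell\sum_{m}\binom{\ell}{m}\binom{2\ell}{2m}(D^2\zeta)^m
\le2\ell\,\zeta^\ell\bigl(1+(D^2\zeta)^{1/3}\bigr)^{3\ell}. \qedhere \]
\end{proof}

\section{Green functions}\label{sec:green}

Let $M$ be an integer which is sufficiently large in terms of $D$, and put $\eta=(2M)^{-1/2}$. For a $k$-extension $L$ of $B$ we define
\begin{equation}\label{eq:Gamma}
\Gamma=L*_{\langle c\rangle}\bigl(\langle c\rangle\times\langle y_1,\dots,y_M\mid y_1^3,\dots,y_M^3\rangle\bigr),
\qquad S=\Sigma^{\pm1}\cup\{y_1^{\pm1},\dots,y_M^{\pm1}\}.
\end{equation}
By (B1), $S$ consists of $D+2M$ different non-trivial elements. We study the simple random walk on the Cayley graph of $\Gamma$ with respect to $S$, and write $o$ for the identity. The quotient $\bar\Gamma=\Gamma/\langle c\rangle$ is the free product of $B$ and $M$ groups of order three.

For $x\in\Gamma$ and real $\theta$, give the weight $e^{\ii m\theta}$ to a word representing $xc^m$. Let $W_n(x,\theta)$ be the total weight of all such words of length $n$ over $S$, for all $m\in\Z$. Then
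\begin{equation}\label{eq:fourier}
p^{(n)}(o,x)=\frac{1}{2\pi|S|^n}\int_{-\pi}^{\pi}W_n(x,\theta)\,d\theta .
\end{equation}
For $x\in L$ let $g_x(\zeta,\theta)$ be the generating function, by length, of the same weights for words over $\Sigma$. Pairing each loop with its inverse we obtain
\[ g(\zeta,\theta):=g_o(\zeta,\theta)=\sum_{\gamma\text{ loop of }B}\zeta^{|\gamma|}\cos(k(\gamma)\theta)=1+\co(\zeta^2). \]
Let $V(t)=2t+2t^2+\co(t^3)$ be the solution of $V(1+tV-t)=2t$ which is holomorphic at $0$, and put
\[ T(\zeta,\theta)=\zeta g(\zeta,\theta),\qquad\Phi(\zeta,\theta)=\frac1\zeta+M\,V(T(\zeta,\theta)). \]
Any $x\in\Gamma$ can be written as $c^mz_1\cdots z_r$, where each $z_j$ lies in $L\setminus\langle c\rangle$ or is some $y_l^{\pm1}$, and consecutive $z_j$ belong to different free factors of $\bar\Gamma$. We set $T_x=e^{-\ii m\theta}\,T\prod_jf_j$, where $f_j=g_{z_j}/g$ if $z_j\in L$, and $f_j=V(T)/2$ otherwise. The functions $T_x$ and $\zeta\Phi$ are holomorphic for $|\zeta|<4\eta$ and continuous in $\theta$. A prime on $g$, $T_x$ or $\Phi$ denotes the derivative in $\zeta$.

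\begin{lem}\label{lem:funceq}
For small $\zeta$ and $z=1/\Phi(\zeta,\theta)$ we have $\sum_{n\ge0}W_n(x,\theta)z^{n+1}=T_x(\zeta,\theta)$.
\end{lem}

\begin{proof}
We decompose paths in the Cayley graph of $\bar\Gamma$. Each vertex is a cut vertex which lies in one copy of the Cayley graph of $B$ and in $M$ triangles. As $c$ is central, weights multiply when a closed path is inserted into another path.

Let $G$ be the weighted generating function in $z$ of all closed paths at $o$. Fix one of the $M$ triangles at $o$. Let $G^-$ count the closed paths which avoid its edges, and let $U$ count those which start along it and return to $o$ only at the end. By symmetry these functions do not depend on the triangle, and
\[ G=\frac{G^-}{1-UG^-},\qquad U=2z\,\frac{zG^-}{1-zG^-}. \]
With $t=zG$ and $v=U/z$ this says $zG^-=t/(1+tv)$ and $v=2t/(1+tv-t)$. Thus $v=V(t)$.

A path from $o$ to a vertex of $B$ is a path in $B$ with a sequence of excursions into triangles at each of its vertices. So for $x\in L$ the generating function is $g_x(\zeta,\theta)/(1-MU)$, where $\zeta=z/(1-MU)$. For $x=o$ we get $t=T(\zeta,\theta)$ and $1/z=1/\zeta+Mv=\Phi(\zeta,\theta)$. The generating function for the first passage to $z_j$ is $g_{z_j}/g$ if $z_j\in L$, and $U/(2z)=v/2$ otherwise. The formula for general $x$ follows by cutting paths at their first visits to $z_1$, $z_1z_2$ and so on.
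\end{proof}

Since $2M=\eta^{-2}$,
\begin{equation}\label{eq:jouk}
f(\xi):=\eta\,\Phi(\eta\xi,\theta)=\xi+\xi^{-1}+\eta\xi^2+\co(\eta^2),
\end{equation}
where the error term is holomorphic for $|\xi|<4$ and real on the real axis. Hence $f''\ge1/5$ on $[1/2,2]$, and $\Phi(\cdot,\theta)$ attains its minimum on $[\eta/2,2\eta]$ at a unique point $\zeta_\theta=\eta(1+\co(\eta))$. We define
\[ E(\theta)=\Phi(\zeta_\theta,\theta),\qquad\rho=\frac{E(0)}{|S|},\qquad\Lambda(\theta)=\log\frac{E(0)}{E(\theta)},\qquad
c_x(\theta)=\frac{T_x'(\zeta_\theta,\theta)\,E(\theta)^{3/2}}{\pi\sqrt{2\pi\Phi''(\zeta_\theta,\theta)}} . \]
The function $\Lambda$ is even and continuous. For $0<\theta\le\pi$ the loop $r_1$ gives $g(\zeta_0,\theta)<g(\zeta_0,0)$. Therefore $E(\theta)\le\Phi(\zeta_0,\theta)<E(0)$, that is, $\Lambda(\theta)>0$.

\begin{thm}\label{thm:integral}
For every $x\in\Gamma$ we have $c_x(0)>0$ and
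\[ p^{(n)}(o,x)\sim c_x(0)\,\rho^n\,n^{-3/2}\int_0^\pi e^{-n\Lambda(\theta)}\,d\theta . \]
\end{thm}

\begin{proof}
Lemma~\ref{lem:funceq} and Lagrange inversion give
\[ W_n(x,\theta)=\frac{1}{2\pi\ii\,(n+1)}\oint_{|\zeta|=\zeta_\theta}T_x'(\zeta,\theta)\,\Phi(\zeta,\theta)^{n+1}\,d\zeta . \]
Put $r=\zeta_\theta/\eta$. The function $t\mapsto|f(re^{\ii t})|^2$ is symmetric about $0$ and about $\pi$. By \eqref{eq:jouk} it differs from $4\cos^2t$ by $\co(\eta)$ in the $C^2$-norm. Thus it is at most $f(r)^2(1-t^2/C)$ for $|t|\le\pi/2$. On the other half of the circle $|f|\le|f(-r)|=f(r)-2\eta+\co(\eta^2)$. Laplace's method at $t=0$ therefore applies uniformly in $\theta$ and yields
\[ W_n(x,\theta)=E(\theta)^n\,n^{-3/2}\bigl(\pi c_x(\theta)+o(1)\bigr). \]

At $\theta=0$ each factor of $T_x$ is positive and has positive derivative at $\zeta_0$. For the factors $g_{z_j}/g$ this holds because $g_{z_j}$ has non-negative coefficients and no constant term, so that $\zeta g_{z_j}'/g_{z_j}\ge1$, whereas $\zeta g'/g=\co(\eta^2)$. Hence $c_x(0)>0$. Now use \eqref{eq:fourier} and the fact that the measures $e^{-n\Lambda(\theta)}d\theta$, after normalisation, concentrate at $0$.
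\end{proof}

In particular, $\rho$ is the spectral radius. To describe $\Lambda$ we put
\[ b=\frac{M\zeta_0V'(T(\zeta_0,0))}{E(0)},\qquad w_i=b\,\omega_i(\zeta_0),\qquad s_i=\sum_{j>i}w_j,\qquad c_*=c_o(0). \]
It is essential that $g(\cdot,0)$ just counts the loops of $B$. So $\zeta_0$, $\rho$, $b$, $c_*$, $w_i$ and $s_i$ are determined by the base alone, before any $k$ or $L$ is chosen. By \eqref{eq:jouk}, $b$ and $c_*$ lie between $1/C$ and $C$.

Lemma~\ref{lem:weights} shows that $\sum_iw_i$ converges. Since there are $2^{\ell_i/48}$ relators of length $\ell_i+48$, it also gives $s_i\ge2^{\ell_i/48}\zeta_0^{\ell_i}/C$ and $w_i/s_i\le C2^{-\ell_i/96}$. Fix a rational number $\kappa\in(0,1)$ with $(\eta/2)^\kappa\ge2^{-1/96}$. It depends only on $D$, and
\begin{equation}\label{eq:grain}
\zeta_0^{\ell_i}\le Cs_i,\qquad w_i\le Cs_i^{1+\kappa}.
\end{equation}

\begin{lem}\label{lem:linear}
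Let $0<\eps\le1$, and suppose that $\min(1,|k_i\theta|)\le\eps\,\zeta_0^{-\ell_i}$ for all $i$. Then
\[ \Lambda(\theta)=\sum_iw_i(1-\cos k_i\theta)+\co(\eps^{4/3}). \]
\end{lem}

\begin{proof}
The power series $\Delta(\zeta)=g(\zeta,0)-g(\zeta,\theta)$ has non-negative coefficients. Put $\Delta^*=\Delta(3\eta)$. Then $\Phi(\zeta,\theta)-\Phi(\zeta,0)=\co(\Delta^*)$ for $|\zeta|\le3\eta$, so $\Phi'(\zeta_0,\theta)=\co(\Delta^*)$. By uniform convexity $E(\theta)=\Phi(\zeta_0,\theta)+\co(\Delta^{*2})$. Taylor expansion of $V$ and of the logarithm now gives
\begin{equation}\label{eq:response}
\Lambda(\theta)=b\,\Delta(\zeta_0)+\co(\Delta^{*2}).
\end{equation}

Let $\gamma$ be a loop, with its list ordered so that $\ell_{i_1}$ is largest. Let $\phi_j\in[-\pi,\pi]$ be congruent to $\epsilon_jk_{i_j}\theta$ modulo $2\pi$. By assumption $|\phi_j|\le\pi(\eps\zeta_0^{-\ell_{i_j}})^{2/3}$. With $X(\gamma)=\zeta_0^{-8|\gamma|/9}$, property (B2) implies
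\[ |\phi_j|\le\pi\eps^{2/3}X(\gamma),\qquad|\phi_j\phi_l|\le\pi^2\eps^{4/3}X(\gamma)\quad\text{for }(j,l)\ne(1,1). \]
For $j=l\ge2$ we have used $2\ell_{i_j}\le\ell_{i_1}+\ell_{i_j}$. As $M$ is large, $3D\eta(2/\eta)^{8/9}\le1/2$, and so
\[ \sum_\gamma|\gamma|^4(3\eta)^{|\gamma|}X(\gamma)\le C . \]
Since $1-\cos(k(\gamma)\theta)\le\sum_j|\phi_j|$, it follows that $\Delta^*=\co(\eps^{2/3})$. Furthermore
\[ \Bigl|1-\cos(k(\gamma)\theta)-\sum_{i\text{ occurs in }I(\gamma)}(1-\cos k_i\theta)\Bigr|
\le2\sum_{(j,l)\ne(1,1)}|\phi_j\phi_l| , \]
where each $i$ is counted once. Indeed, $|\cos\phi_1-\cos(\phi_1+t)|\le|t|(|\phi_1|+|t|)$ for $t=\sum_{j\ge2}\phi_j$, and the terms with $i\ne i_1$ add up to at most $\sum_{j\ge2}\phi_j^2$. Multiplying by $\zeta_0^{|\gamma|}$ and summing we obtain $\Delta(\zeta_0)=\sum_i\omega_i(\zeta_0)(1-\cos k_i\theta)+\co(\eps^{4/3})$. Insert this into \eqref{eq:response}.
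\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

\begin{defn}
A sequence $(a_n)_{n\ge0}$ is \emph{$\beta$-admissible} if $a_n=\int x^n\,d\nu(x)$ for a finite positive measure $\nu$ on $[0,1]$ and $\inf_na_n\exp(n^\beta)>0$. It is \emph{computable} if some algorithm, given $n$ and $m$, returns a rational number within $1/m$ of $a_n$.
\end{defn}

Let $\beta=\kappa/25$ and let $(a_n)$ be $\beta$-admissible. Constants may now depend on $\nu$ as well. The function
\[ F(s)=\frac1{c_*}\int\max(s+\log x,0)\,d\nu(x),\qquad s\ge0, \]
is convex. From $\nu[e^{-s},1]\ge a_n-a_0e^{-ns}$ with $n=\lceil s^{-2}\rceil$, and from $c_*F(2s)\ge s\,\nu[e^{-s},1]$, we get
\begin{equation}\label{eq:Flower}
F(s)\ge\exp(-Cs^{-2\beta})\qquad\text{for }0<s\le1.
\end{equation}
Thus $F$ is an increasing homeomorphism of $[0,\infty)$. Its inverse $\psi=F^{-1}$ is concave, and for $n\ge1$
\begin{equation}\label{eq:target}
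\int_0^\infty e^{-n\psi(\theta)}\,d\theta=\int_0^\infty e^{-ns}F'(s)\,ds=\frac{a_n}{c_*n}.
\end{equation}
In view of Theorem~\ref{thm:integral} we want $\Lambda$ to be close to $\psi$. The next lemma is P\'olya's criterion on the circle.

\begin{lem}\label{lem:polya}
There are numbers $\Pi_m\ge0$ such that $\psi(\theta)=\sum_{m\ge1}\Pi_m(1-\cos m\theta)$ on $[0,\pi]$. The tails $\bar\Pi(m)=\sum_{l\ge m}\Pi_l$ satisfy $\bar\Pi(m)\le7\psi(1/m)$.
\end{lem}

\begin{proof}
On $[0,\pi]$ the concave increasing function $\psi$ is an integral of the functions $\min(\theta,t)$, $0<t\le\pi$, against a positive measure. The first claim follows from
\[ \min(\theta,t)=\frac2\pi\sum_{m\ge1}\frac{(1-\cos mt)(1-\cos m\theta)}{m^2}. \]
For $l\ge m$ the mean of $1-\cos l\theta$ over $[0,1/m]$ is at least $1-\sin1>1/7$. The mean of $\psi$ over this interval is at most $\psi(1/m)$.
\end{proof}

For $v>0$ let $Q(v)$ be the largest $m$ with $\bar\Pi(m)\ge v$, and let $Q(v)=0$ if there is none. Then $\psi(\theta)=\int_0^\infty(1-\cos(Q(v)\theta))\,dv$ on $[0,\pi]$. We put
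\[ u_j=2^{-j},\qquad\psi_j(\theta)=\int_{u_j/2}^{u_j}\bigl(1-\cos(Q(v)\theta)\bigr)\,dv . \]

\begin{lem}\label{lem:sample}
There is a number $j_0$, depending only on $D$ and $\nu$, with the following properties. For each $j\ge j_0$ there is an index $n_j\ge1$ with
\begin{equation}\label{eq:L0}
|s_{n_j}-u_j|<u_j^{1+\kappa/2}.
\end{equation}
Any such indices increase strictly, and there are integers $k_i\ge0$, for $n_j<i\le n_{j+1}$, such that
\begin{gather}
k_i=0\quad\text{or}\quad u_j<15\,\psi(1/k_i),\label{eq:L1}\\
\max_{0\le\theta\le\pi}\Bigl|\sum_{n_j<i\le n_{j+1}}w_i(1-\cos k_i\theta)-\psi_j(\theta)\Bigr|<u_j^{1+\kappa/4}.\label{eq:L2}
\end{gather}
\end{lem}

\begin{proof}
Write $u=u_j$ and let $j$ be large. By \eqref{eq:grain} we have $s_1>u$, and the first index with $s_i<u$ satisfies $u-s_i\le w_i\le Cu^{1+\kappa}$. This gives \eqref{eq:L0}, which in turn implies $n_j<n_{j+1}$. In the block $n_j<i\le n_{j+1}$ we have $s_i\le2u$ and $w_i\le Cu^{1+\kappa}$, and the sum of the $w_i$ is $u/2+\co(u^{1+\kappa/2})$.

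Take $k_i=Q(v_i)$, where the $v_i$ are independent and uniform on $(u/2,u)$. If $k_i\ge1$, then $u/2\le\bar\Pi(k_i)\le7\psi(1/k_i)$. This proves \eqref{eq:L1}. It also shows that $k_i\le1/F(u/14)\le k^*$, where $k^*=\exp(Cu^{-2\beta})$, by \eqref{eq:Flower}.

For fixed $\theta$ the sum in \eqref{eq:L2} has expectation $\psi_j(\theta)+\co(u^{1+\kappa/2})$. Since $\sum w_i^2\le Cu^{2+\kappa}$, Hoeffding's inequality bounds the probability of a deviation by more than $\frac12u^{1+\kappa/4}$ by $2\exp(-u^{-\kappa/2}/C)$. Both the sum and $\psi_j$ are $k^*$-Lipschitz. So it suffices to exclude such deviations on a grid of mesh $u^2/k^*$, which has $\exp(\co(u^{-2\beta}))$ points. As $2\beta<\kappa/2$, \eqref{eq:L2} holds with positive probability.
\end{proof}

We complete the sequence $k$ by $k_1=1$ and $k_i=0$ for $1<i\le n_{j_0}$. Any sequence obtained in this way from \eqref{eq:L0}--\eqref{eq:L2} is called \emph{adapted} to $B$ and $(a_n)$.

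\begin{thm}\label{thm:adapted}
Let $k$ be adapted to $B$ and $(a_n)$, let $L$ be a $k$-extension of $B$, and let $\Gamma$ be given by \eqref{eq:Gamma}. Then
\begin{equation}\label{eq:main}
p^{(n)}(o,x)\sim H(x)\,\rho^n\,n^{-5/2}\,a_n\qquad\text{for all }x\in\Gamma,
\end{equation}
where $H$ is a positive function with $H(o)=1$.
\end{thm}

\begin{proof}
Here constants may depend on all the data except $\theta$ and $n$. Let $\theta>0$ be small and put $\eps=\psi(\theta)$. Concavity gives $\theta=\co(\eps)$. Concavity and monotonicity give $\psi(\theta)\ge\min(1,m\theta)\psi(1/m)$ for $m\ge1$. So for $i$ in the $j$-th block \eqref{eq:L1} and \eqref{eq:grain} imply
\begin{equation}\label{eq:phase}
\min(1,k_i\theta)\le15\eps/u_j\le30\eps/s_i\le C\eps\,\zeta_0^{-\ell_i}.
\end{equation}
Thus Lemma~\ref{lem:linear} applies with $C\eps$ in place of $\eps$.

By the first inequality in \eqref{eq:phase}, the $j$-th block contributes $\co(\eps^2/u_j)$ to $\sum_iw_i(1-\cos k_i\theta)$. The same bound holds for $\psi_j(\theta)$, because the values of $Q$ on $(u_j/2,u_j)$ satisfy \eqref{eq:L1}. The term $i=1$ is $\co(\theta^2)$. So is $\psi(\theta)-\sum_{j\ge j_0}\psi_j(\theta)$, since on $[u_{j_0},\infty)$ the function $Q$ is bounded and has bounded support. Together with \eqref{eq:L2} we obtain
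\[ |\Lambda(\theta)-\psi(\theta)|\le C\eps^{4/3}+C\sum_{j\ge j_0}\min\bigl(u_j^{1+\kappa/4},\eps^2/u_j\bigr). \]
Splitting the sum at $u_j=\eps^{8/(8+\kappa)}$ yields
\[ \Lambda(\theta)=\psi(\theta)+\co\bigl(\psi(\theta)^{1+\kappa/9}\bigr)\qquad\text{as }\theta\downarrow0 . \]
As $\Lambda$ is continuous and positive on $(0,\pi]$, we also have $\Lambda\ge\psi/C$ on $[0,\pi]$.

Now $(1-2\beta)(1+\kappa/9)>1$. Hence $n|\Lambda-\psi|\to0$ uniformly on the set where $\psi\le n^{2\beta-1}$. The complement of this set contributes $\co(\exp(-n^{2\beta}/C))=o(a_n/n)$ both to $\int_0^\pi e^{-n\Lambda}$ and to $\int_0^\infty e^{-n\psi}$. By \eqref{eq:target}, $\int_0^\pi e^{-n\Lambda}\sim a_n/(c_*n)$. Theorem~\ref{thm:integral} gives \eqref{eq:main} with $H(x)=c_x(0)/c_*$.
\end{proof}

For the base $B_*$ the extension \eqref{eq:Lk} is always available. This proves our first main result.

\begin{thm}\label{thm:fg}
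There is a constant $\beta>0$ such that for every $\beta$-admissible sequence $(a_n)$ the simple random walk on some Cayley graph of a finitely generated group satisfies \eqref{eq:main}. All these groups can be taken to be central extensions of one fixed group with kernel $\Z$, and to have the same spectral radius $\rho$.
\end{thm}

For the next section we record that the choice of $k$ is effective.

\begin{lem}\label{lem:effective}
Fix $\Sigma$ and a computable $\beta$-admissible sequence $(a_n)$. There is an algorithm which computes an adapted sequence $k$ for any base $B$ over $\Sigma$, given algorithms for the word problem of $B$ and for the lists $I(\gamma)$.
\end{lem}

\begin{proof}
The numbers $M$, $\kappa$, $j_0$ and the constant in Lemma~\ref{lem:weights} do not depend on $B$, and they are built into the algorithm. The series $g(\cdot,0)$ and $\omega_i$ have computable coefficients, the $n$-th being at most $D^n$. The point $\zeta_0$ is the zero of the strictly increasing function $\Phi'(\cdot,0)$ on $[\eta/2,2\eta]$. Thus $\zeta_0$, $b$, $c_*$ and the $w_i$ can be computed to any precision. So can the $s_i$, by the tail bound from Lemma~\ref{lem:weights}.

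The integrand defining $F$ is continuous on $[0,1]$. Polynomial approximation therefore computes $F$ from the moments $a_n$. This gives $\psi$, its Fourier coefficients $\Pi_m$, its mean $\bar\Pi(1)$ and all $\bar\Pi(m)$. The coefficient of $1-\cos m\theta$ in $\psi_j$ is the length of $[u_j/2,u_j]\cap[\bar\Pi(m+1),\bar\Pi(m)]$, and it vanishes for $m>1/F(u_j/14)$. So $\psi_j$ is computable too.

Hence \eqref{eq:L0}--\eqref{eq:L2} are strict inequalities between computable numbers, and they can be verified in finite time whenever they hold. We search through all candidates in parallel, first for the $n_j$ and then for the $k_i$ of each block. By Lemma~\ref{lem:sample} every search terminates.
\end{proof}

\section{Finitely presented groups}\label{sec:fp}

We use the following consequence of \cite[Theorem~1.1]{BORS}: every finitely generated group with solvable word problem embeds with bounded distortion into a finitely presented group with solvable word problem.

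Number all Turing machines effectively by $e\in\Z$. A machine is started on the empty tape, and at each step it may print one pair $(i,m)\in\N\times\Z$. Let $\FF_e$ and $\FF_e'$ be two copies of the free group on $A\cup\{x_0\}$. Let $H_e\le\FF_e$ be generated by the elements
\[ x_0^j\,r_i\,r_1^{-m}\,x_0^{-j},\qquad\text{where machine $e$ prints $(i,m)$ at step $j$}. \]
The subgroups $x_0^j\FF(A)x_0^{-j}$ generate their free product, and each contains at most one of these generators. So membership in $H_e$ is decidable, uniformly in $e$. Consequently the doubles
\[ G_e=\FF_e*_{H_e}\FF_e' \]
have uniformly solvable word problem.

\begin{lem}\label{lem:K}
There are a finitely presented group $K$ with solvable word problem and finite generating set $Y$, an integer $C_1\ge1$, and embeddings $G_e\le K$, computable from $e$, such that $|g|_{G_e}\le C_1|g|_K$ for all $e$ and all $g\in G_e$.
\end{lem}

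\begin{proof}
Let $G$ be the free product of all $G_e$. Removing all primes is a retraction of $G$ onto the free product of the $\FF_e$. Adding primes is a retraction onto the free product of the $\FF_e'$. Let $\hat G$ be the HNN extension of $G$ with two stable letters, which act on these two subgroups by the shift $e\mapsto e+1$. It is generated by $\FF_0$, $\FF_0'$ and the stable letters.

A word in the generators of $G$ lies in one of the two subgroups if and only if it equals its image under the corresponding retraction, and this is decidable. A Britton reduction can thus be carried out by retracting and then shifting letter by letter, which does not increase the length. So $\hat G$ has solvable word problem, and a word of length $n$ representing $g\in G_e$ reduces to a word of length at most $n$ in the generators of $G$. Deleting the letters outside $G_e$ gives $|g|_{G_e}\le|g|_{\hat G}$. Now embed $\hat G$ into $K$ by the result quoted above.
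\end{proof}

In particular, we can decide whether a word over $Y$ represents an element of $G_e$ and, if so, find a shortest word for it in $G_e$. Let $\varphi$ be the map on words which sends the letters of $A$ in $\FF_e$ to themselves and deletes $x_0$ and all letters of $\FF_e'$. It sends the generators of $H_e$ to loops of $B_*$. Hence it induces a homomorphism $G_e\to B_*$, whatever the machine prints. We form the HNN extension
\[ P_e=\bigl\langle K\times B_*,\ s\bigm|s^{-1}(g,1)s=(g,\varphi(g))\text{ for }g\in G_e\bigr\rangle . \]

Next we make the new generators long. Put $N=4C_1$, and replace each $y\in Y\cup\{s\}$ in a presentation of $P_e$ by a product $y^{(1)}\cdots y^{(N)}$ of new letters. Call the resulting group $B_e$. It is the free product of $P_e$ and a free group. Its alphabet $\Sigma$ consists of $A$ and the letters $y^{(l)}$, and it does not depend on $e$. For $1\le l\le N$ let $\pi_l:B_e\to P_e$ fix $A$, send each $y^{(l)}$ to $y$, and delete the other letters.

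\begin{lem}\label{lem:base}
Each $B_e$ can be made into a base, with word problem and lists computable uniformly in $e$, such that the following holds. If $k_1=1$ and machine $e$ prints exactly the pairs $(i,k_i)$, $i\in\N$, then $B_e$ has a finitely presented $k$-extension.
\end{lem}

\begin{proof}
The word problem is solved by Dehn's algorithm in $B_*$ and Britton's lemma in $P_e$.

\emph{The lists.} Let $\gamma$ be a loop of $B_e$ with $m$ letters from $A^{\pm1}$. Take the first $l$ for which $\pi_l(\gamma)$ is shortest, and let $q$ be the number of letters of $\pi_l(\gamma)$ outside $A^{\pm1}$. Then
\begin{equation}\label{eq:budget}
m+4C_1q\le|\gamma| .
\end{equation}
We reduce the loop $\pi_l(\gamma)$ of $P_e$ as follows. As long as $s$ occurs, Britton's lemma provides a subword $s^{-1}ws$ with $w=(g,1)$, or a subword $sws^{-1}$ with $w=(g,\varphi(g))$, where $g\in G_e$ and $s$ does not occur in $w$. Take the first such subword. Let $v$ be the word formed by the $A$-letters of $w$, and let $f$ be the image under $\varphi$ of the first shortest word for $g$. Delete the two letters $s^{\pm1}$ and the letters of $v$, and keep the $Y$-letters. In the first case \emph{record} $v$ and insert $f$ at this place. In the second case record $vf^{-1}$. When no $s$ is left, record the word formed by the remaining $A$-letters. All recorded words are loops of $B_*$. We define $I(\gamma)$ as the concatenation of their lists.

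Each of the $m$ original $A$-letters enters exactly one recorded word, and their order is kept. A word $f$ has at most $C_1$ times as many letters as there are $Y$-letters in the corresponding $w$. The inserted words which are present at any moment come from disjoint subwords, because a reduction deletes all $A$-letters inside it. Hence a recorded word contains at most $2C_1q$ letters which are not original.

By \eqref{eq:budget}, any one or two recorded words have total length at most $|\gamma|$. There are at most $q/2+1$ of them, so Lemma~\ref{lem:dehn} gives (B2). Suppose that $i$ occurs in the list of a recorded word $v$ and that $|\gamma|<\frac32\ell_i$. Then $v$ is close to $r_i$, and so $|\gamma|\ge|v|\ge\ell_i$. If we drop the letters which are not original from the common subsequence, then at least
\[ 2\ell_i-|v|-2C_1q\ge2\ell_i-m-4C_1q\ge2\ell_i-|\gamma| \]
letters remain. This is (B3). Property (B1) holds since $B_*$ embeds in $B_e$ and $N\ge3$.

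\emph{The extension.} Assume that machine $e$ prints exactly the pairs $(i,k_i)$. Then $\varphi$ kills the generators of $H_e$ even in $L_k$, so it induces a homomorphism $G_e\to L_k$. Let $\tilde P$ be the HNN extension of $K\times L_k$ with the relations
\[ s^{-1}(g,c^j)s=(g,\varphi(g)c^j),\qquad g\in G_e,\ j\in\Z . \]
In $\tilde P$ the element $c=r_1$ is central of infinite order, and $\tilde P/\langle c\rangle=P_e$.

Consider the following finitely many relations of $\tilde P$:
\begin{itemize}
\item the defining relations of $K$;
\item the letters of $Y$ commute with those of $A$;
\item $r_1$ commutes with $s$ and with the letters of $A$;
\item $s^{-1}gs=g\varphi(g)$ for the generators $g$ of $G_e$, written as words over $Y$.
\end{itemize}
They imply $s^{-1}ws=w\varphi(w)$ for every word $w$ in the generators of $G_e$. Apply this to a generator $w$ of $H_e$ and to its copy $w'$ in $\FF_e'$. Since $w=w'$ in $K$, we get $\varphi(w)=\varphi(w')=1$, that is, $r_i=r_1^{k_i}$. So all relations of \eqref{eq:Lk} follow, and $\tilde P$ is finitely presented.

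In this presentation substitute $y=y^{(1)}\cdots y^{(N)}$ as before, and let $c$ commute with the new letters. We obtain a finitely presented group $L$ with $L/\langle c\rangle=B_e$. Each $\pi_l$ defines a homomorphism $L\to\tilde P$ fixing $c$, so $c$ has infinite order in $L$. A loop $\gamma$ of $B_e$ equals a power of $c$ in $L$, and $\pi_l(\gamma)$ equals the same power in $\tilde P$. In $\tilde P$, the word before a reduction step equals the word after it, multiplied by the value in $L_k$ of the recorded loop. Hence this power is $c^{k(\gamma)}$.
\end{proof}

\begin{thm}\label{thm:fp}
There is a constant $\beta>0$ such that for every computable $\beta$-admissible sequence $(a_n)$ the simple random walk on some Cayley graph of a finitely presented group satisfies \eqref{eq:main}.
\end{thm}

\begin{proof}
Let $\beta=\kappa/25$ belong to the common alphabet $\Sigma$ of the bases $B_e$. By Lemmas~\ref{lem:effective} and~\ref{lem:base} we can compute from any $e$ the number $e'$ of a machine which prints exactly the pairs $(i,k_i)$ of a sequence $k$ adapted to $B_e$ and $(a_n)$. By Kleene's recursion theorem \cite[Section~11.2]{Ro} there is an $e$ such that the machines $e$ and $e'$ print the same set of pairs. For this $e$, Lemma~\ref{lem:base} provides a finitely presented $k$-extension $L$ of $B_e$, where $k$ is adapted to $B_e$. The group \eqref{eq:Gamma} is then finitely presented, and Theorem~\ref{thm:adapted} applies.
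\end{proof}

From now on $\beta<1$ is the smaller of the constants in Theorems~\ref{thm:fg} and~\ref{thm:fp}.

\section{Oscillation}\label{sec:oscillation}

We write $p_X^{(n)}$ for the transition probabilities of the simple random walk on a connected, locally finite graph $X$.

\begin{thm}\label{thm:graphs}
Let $o$ be a vertex of $X$, and suppose that the balls around $o$ grow at most polynomially. Then there is a Cayley graph of a finitely generated group $\Gamma$ such that
\[ p_\Gamma^{(n)}(o,o)\sim\rho^n\,n^{-5/2}\,p_X^{(n)}(o,o)\qquad\text{as $n\to\infty$ through the even integers.} \]
If the sequence $p_X^{(n)}(o,o)$ is computable, then $\Gamma$ can be chosen finitely presented.
\end{thm}

\begin{proof}
Let $\mu$ be the spectral measure of the walk at $o$ and put $a_n=\int|x|^n\,d\mu(x)$. This moment sequence is non-increasing, and $a_{2n}=p_X^{(2n)}(o,o)$. By reversibility and the Cauchy--Schwarz inequality,
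\[ a_{2n}=\sum_yp_X^{(n)}(o,y)^2\,\frac{\deg o}{\deg y}\ge\deg o\Big/\sum_{d(o,y)\le n}\deg y . \]
So $(a_n)$ decays at most polynomially and is $\beta$-admissible. If the moments of $\mu$ are computable, then so is $(a_n)$, by polynomial approximation of $|x|^n$. Apply Theorems~\ref{thm:fg} and~\ref{thm:fp}.
\end{proof}

\begin{cor}
Let $X$ be a symmetrically self-similar graph with bounded geometry and an origin vertex, and let $d_s$, $\tau$ and $\sigma$ be as in \cite[Theorem~6]{KT}. Then there is a Cayley graph of a finitely presented group with
\[ p^{(n)}(o,o)=\rho^n\,n^{-(5+d_s)/2}\Bigl(\sigma\Bigl(\frac{\log n}{\log\tau}\Bigr)+o(1)\Bigr). \]
For the Sierpi\'nski graph, $\tau=5$, $d_s=2\log3/\log5$, and $\sigma$ is not constant.
\end{cor}

\begin{proof}
The size of an $m$-cell of $X$ is at most exponential in $m$, and its boundary vertices have mutual distance at least $2^m$. So $X$ has polynomial growth. Its Green function satisfies $G(z)=f(z)G(d(z))$, where $f$ and $d$ are rational functions with rational coefficients and $d(z)=\co(z^2)$, see \cite[Section~3]{KT}. Thus its return probabilities are computable.

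By \cite[Theorem~6]{KT}, formula \eqref{eq:KT} holds for even $n$, with an additional factor $2$ if $X$ is bipartite. By monotonicity the sequence $(a_n)$ of the last proof has the same asymptotics for all $n$. Apply Theorem~\ref{thm:fp} to $(a_n)$ or to $(a_n/2)$. For the last sentence see \cite{GW} and \cite[Section~6]{KT}.
\end{proof}

The functions $\sigma$ of \cite{KT} are holomorphic on the strip $|\operatorname{Im}z|<\pi/(2\log\tau)$. We show that a condition of this kind is all that is needed on groups. In the next proof $\Gamma$ denotes Euler's function.

\begin{thm}\label{thm:profile}
Let $\tau>1$, and let $\sigma$ be a positive continuous function of period $1$. Consider the relation
\begin{equation}\label{eq:profile}
p^{(n)}(o,o)\sim\rho^n\,n^{-\alpha}\,\sigma\Bigl(\frac{\log n}{\log\tau}\Bigr).
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq:profile} holds for even $n$ on some Cayley graph, then $\sigma$ extends holomorphically to the strip $|\operatorname{Im}z|<\pi/(2\log\tau)$.
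\item If $\sigma$ extends holomorphically to any wider strip, then for every sufficiently large real $\alpha$ there is a Cayley graph on which \eqref{eq:profile} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\mu$ be the spectral measure. The function $a(t)=\int|x/\rho|^t\,d\mu(x)$ is holomorphic for $\operatorname{Re}t>0$ and satisfies $|a(t)|\le a(\operatorname{Re}t)$. By monotonicity, $(\tau^jt)^\alpha a(\tau^jt)\to\sigma(\log t/\log\tau)$ as $j\to\infty$, locally uniformly for $t>0$. These functions are therefore locally bounded on the right half-plane, and they converge there by Vitali's theorem. Put $t=\tau^z$.

(b) Write $\sigma(\log t/\log\tau)=\sum_{j\in\Z}\hat\sigma_jt^{\ii\lambda_j}$ with $\lambda_j=2\pi j/\log\tau$. By assumption $|\hat\sigma_j|\le Ce^{-(\pi/2+\delta)|\lambda_j|}$ for some $\delta>0$. For $r\ge1$ and real $\lambda$ we have
\[ \Bigl|\frac{\Gamma(r)}{\Gamma(r-\ii\lambda)}\Bigr|^2=\prod_{m\ge0}\Bigl(1+\frac{\lambda^2}{(r+m)^2}\Bigr)\le e^{\pi|\lambda|}. \]
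Hence the series
\[ \sigma_r(s)=\sum_j\hat\sigma_j\,\frac{\Gamma(r)}{\Gamma(r-\ii\lambda_j)}\,s^{-\ii\lambda_j},\qquad s>0, \]
converges absolutely to a bounded real function, and
\[ t^{-r}\sigma\Bigl(\frac{\log t}{\log\tau}\Bigr)=\frac1{\Gamma(r)}\int_0^\infty e^{-ts}s^{r-1}\sigma_r(s)\,ds . \]
As $r\to\infty$ we have $r^{-\ii\lambda}\Gamma(r)/\Gamma(r-\ii\lambda)\to1$. By dominated convergence, $\sigma_r(s)-\sigma(\log(r/s)/\log\tau)\to0$ uniformly in $s$. So $\sigma_r$ is positive for large $r$. Restricting the integral to $s\le1$ and putting $t=n$, we obtain a moment sequence $a_n\sim n^{-r}\sigma(\log n/\log\tau)$. Theorem~\ref{thm:fg} gives \eqref{eq:profile} with $\alpha=r+5/2$.
\end{proof}

\section{Further examples}\label{sec:examples}

\begin{exmp}
If $a$ is a completely monotone function on $[0,\infty)$, then $(a(n))$ is a moment sequence. For $0<\delta\le\beta$ the function $\exp(-t^\delta)$ gives a Cayley graph with
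\[ p^{(n)}(o,o)\sim\rho^nn^{-5/2}\exp(-n^\delta). \]
Thus the correction to $\rho^n$ can lie strictly between the powers of $n$ and $\exp(-n^{1/3})$. Similarly, $(1+t)^{-r}(1+\log(1+t))^{-r'}$ with $r,r'\ge0$ gives $\rho^nn^{-5/2-r}(\log n)^{-r'}$. The groups are finitely presented if the parameters are computable.
\end{exmp}

\begin{exmp}
Put $\eps_j=2^{-4^j}$ and $a_n=\sum_{j\ge0}\eps_je^{-n\eps_j}$. This is a computable moment sequence. For $1/\eps_j\le n\le1/\eps_{j+1}$ we have $a_n\ge\eps_{j+1}/3\ge n^{-4}/3$, so it is $\beta$-admissible. For $n=1/\eps_j$ we have $a_n\ge1/(3n)$, whereas $a_n=\co(n^{-2})$ for $n=1/\eps_j^2$. By Theorem~\ref{thm:fp} there is a finitely presented group with
\[ \liminf_{n\to\infty}\frac{-\log(\rho^{-n}p^{(n)}(o,o))}{\log n}\le\frac72,\qquad
\frac92\le\limsup_{n\to\infty}\frac{-\log(\rho^{-n}p^{(n)}(o,o))}{\log n}\le\frac{13}2 . \]
Here the correction to $\rho^n$ lies between two powers of $n$, but it has no exponent.
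\end{exmp}

\end{document}
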